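\documentclass[a4paper,11pt,oneside,openany]{memoir}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}
\usepackage{mathtools}
\chapterstyle{tandh}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\field}{\mathbb{F}}
\newcommand{\expect}{\mathbb{E}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Fair Matchings and Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\frontmatter
\maketitle

\begin{abstract}
  A subgraph of an edge colored graph is \emph{$k$-fair} if it contains its
  proportional share of every color, up to an additive error of $k$. Alon
  conjectured that every edge coloring of $K_n$ has a $c(d)$-fair copy of every
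  graph with at most $n$ vertices and maximum degree $d$, where $c(d)$ depends
  neither on $n$ nor on the number of colors. We prove this conjecture with
  $c(d)=O(d^2)$.

  For graphs of bounded degeneracy, and for the bipartite version of the
  conjecture, we obtain the optimal order $O(d)$. In general, a linear bound is
  false: we show that $c(d)=\Omega(d^{6/5})$.
\end{abstract}

\clearpage
\tableofcontents*

\mainmatter

\chapter{Introduction}

\section{Fair subgraphs}

Let the edges of a graph $G$ be partitioned into color classes
$E_1,\dotsc,E_m$. The coloring need not be proper. We call a subgraph $H$ of $G$
\emph{$k$-fair} if
\[
  \abs*{\,\abs{E(H)\cap E_i}-\frac{\abs{E(H)}}{\abs{E(G)}}\abs{E_i}\,}\leq k
  \qquad\text{for every } i\in[m].
\]
In a uniformly random copy of a graph $T$ in $K_n$, each color gets exactly its
share in expectation. We ask how close a single copy can come to this, for all
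colors at once.

Aharoni, Alon, Berger, Chudnovsky, Kotlar, Loebl and Ziv~\cite{AAB17} studied
this question for perfect matchings in $K_{n,n}$, and proved results for up to
three colors. Using local search, Alon~\cite{Alo20} found $k$-fair perfect
matchings, Hamiltonian cycles and other bounded degree subgraphs, with $k$
independent of $n$ but exponential in $m$. He conjectured that the number of
colors plays no role. To state this, let $c(d)$ be the least $k\leq\infty$ such
that for all $n$, every edge coloring of $K_n$ contains a $k$-fair copy of every
graph with at most $n$ vertices and maximum degree at most $d$. The conjecture
says that $c(d)$ is finite.

Hogan, Scott and Tsarev~\cite{HST26} recently obtained bounds that are polynomial
in $m$. We know of no earlier bound that is independent of both $m$ and $n$, even
for perfect matchings. Our main result proves Alon's conjecture.

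\begin{thm}
  \label{thm:main}
  Let $T$ be a $\kappa$-degenerate graph with at most $n$ vertices and maximum
  degree at most $d$. Every edge coloring of $K_n$ contains a
  $1600\kappa d$-fair copy of $T$. In particular,
  \[ c(d)\leq 1600d^2. \]
\end{thm}

For instance, every edge coloring of $K_n$ has a $3200$-fair Hamiltonian path.
The proof also works for hypergraphs, and for vector weights in place of colors
(Theorem~\ref{thm:general}). We have not tried to optimize the constants.

\section{The dependence on the degree}

Alon observed that stars force $c(d)=\Omega(d)$. Indeed, split the vertices of a
large complete graph into two halves, and use one color inside each half and a
third between them. Every copy of $K_{1,d}$ misses a color whose share is about
$d/4$. So Theorem~\ref{thm:main} has the right order for forests, for planar
graphs, and whenever $\kappa$ is bounded.

Alon also proposed a bipartite version of his conjecture. We prove it with a
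linear bound.

\begin{thm}
  \label{thm:bipartite}
  Let $T$ be a bipartite graph with at most $n$ vertices on each side and maximum
  degree at most $d$. Every edge coloring of $K_{n,n}$ contains a $264d$-fair
  copy of $T$.
\end{thm}

This is again tight up to the constant: halve both sides, color the four
resulting blocks differently, and take $T=K_{1,d}$. One might now expect $c(d)$
itself to be linear, but it is not.

\begin{thm}
  \label{thm:lower}
  We have $c(d)=\Omega(d^{6/5})$.
\end{thm}

\section{Note on arrays and balanced colorings}

An edge coloring of $K_{n,n}$ is the same as an $n\times n$ array of symbols. A
perfect matching is then a \emph{diagonal}, that is, a set of $n$ cells in
distinct rows and columns. Stein~\cite{Ste75} conjectured that if every symbol
occurs exactly $n$ times, then some diagonal has at least $n-1$ different
symbols. In~\cite{AAB17}, this was extended to a conjecture on fair diagonals in
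arbitrary arrays.

Pokrovskiy and Sudakov~\cite{PS19} disproved both conjectures. Chakraborti,
Christoph, Hunter, Montgomery and Petrov~\cite{CCH24} showed that in Stein's
setting, all diagonals may miss $\Omega(\sqrt n)$ symbols, although some diagonal
always misses only $n^{1-\Omega(1)}$. So the errors, summed over the symbols, are
unbounded even when every share is an integer. Theorem~\ref{thm:matching} below
implies that the errors can nevertheless be bounded for each symbol.

\begin{corollary}
  \label{cor:array}
  Every $n\times n$ array has a diagonal on which each symbol $i$ occurs between
  $n_i/n-132$ and $n_i/n+132$ times, where $n_i$ is the number of cells
  containing $i$.
\end{corollary}

A related line of work concerns colorings of $K_{2mt}$ with $m$ color classes of
equal size. Pardey and Rautenbach~\cite{PR22} conjectured that there is always a
perfect matching $M$ with $\sum_i\bigl|\abs{M\cap E_i}-t\bigr|=O(m^2)$.
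Hollom~\cite{Hol24} proved a bound independent of $t$, and the conjecture was
confirmed in~\cite{HST26}. Theorem~\ref{thm:main} bounds every term of this sum
by a constant, and so improves $O(m^2)$ to $O(m)$.

\section{Paper structure}

Chapter~\ref{ch:matchings} treats perfect matchings in $K_{n,n}$ by means of
rotations, and contains the main idea. In Chapter~\ref{ch:graphs}, we deduce
Theorems~\ref{thm:main} and~\ref{thm:bipartite}. Chapter~\ref{ch:lower} gives the
construction for Theorem~\ref{thm:lower}. We end with two open questions.

\section{Notation}

\subsection{Sets and vectors}

Let $[n]=\{1,\dotsc,n\}$, and let $S_n$ be the set of permutations of $[n]$. All
vectors are real and have finitely many coordinates. The $i$-th unit vector is
$\mathbf{e}_i$. If $f$ assigns numbers or vectors to the elements of a set $A$,
then $f(A)=\sum_{a\in A}f(a)$.

We encode a coloring by giving each edge of color $i$ the \emph{weight}
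$\mathbf{e}_i$. The total weight of a subgraph then lists how often it uses each
color.

\subsection{Graphs and hypergraphs}

For an integer $\kappa\geq1$, a graph is \emph{$\kappa$-degenerate} if its
vertices can be ordered so that each has at most $\kappa$ earlier neighbors.

An \emph{$r$-graph} is a hypergraph whose edges have $r$ vertices each, where
$r\geq 2$. Its \emph{shadow} is the graph on the same vertices in which two
vertices are adjacent if some edge contains both. We call a set of vertices
\emph{independent} if it is independent in the shadow, that is, if no edge meets
it more than once.

\chapter{Fair Matchings}
\label{ch:matchings}

\section{Introduction}

Our argument resembles Mousset's proof~\cite{Mou11} that a properly colored $K_n$
has a rainbow path on $(3/4-o(1))n$ vertices. There, a longest rainbow path
$(p_1,\dotsc,p_k)$ is compared with its \emph{rotations}
$(p_i,\dotsc,p_1,p_{i+1},\dotsc,p_k)$, each of which trades one color for
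another. Rotations go back to P\'osa~\cite{Pos76}, and were applied to rainbow
paths by Gy\'arf\'as and Mhalla~\cite{GM10}. The argument in~\cite{Mou11} counts
the colors traded by all the rotations together, and then combines several
trades to improve the extremal path. It is arranged so that a bounded loss in
combining them does no harm.

If a path is closed to a cycle, then a rotation replaces
two opposite edges of a four-cycle by the other two, and this operation also
makes sense for a perfect matching. We take a fairest perfect matching and sum
the effects of all its rotations. The sum points exactly against the current
error.

A single rotation need not help, since it affects at most four colors, while the
largest error may be attained by many. Instead, we find a set of disjoint
rotations that removes one ninth of the error in every color at once, up to a
bounded loss. As the matching was already fairest, its error must be bounded.

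\section{Rotations}

Let vectors $a_{ij}\in\reals^m$ with $\norm{a_{ij}}_1\leq1$ be given for
$i,j\in[n]$. They are the edge weights of $K_{n,n}$. The \emph{error} of a perfect
matching $\pi\in S_n$ is
\[
  D(\pi)=\sum_{i=1}^n a_{i\pi(i)}-\frac1n\sum_{i,j=1}^n a_{ij}.
\]
The \emph{rotation} $(i,j)$ exchanges the values $\pi(i)$ and $\pi(j)$. It
changes the error by
\[
  \Delta(i,j)=a_{i\pi(j)}+a_{j\pi(i)}-a_{i\pi(i)}-a_{j\pi(j)}.
\]
We have $\norm{\Delta(i,j)}_1\leq4$ and $\Delta(i,i)=0$. It is convenient to
regard $(i,j)$ as an arc from $i$ to $j$. If $A$ is a set of pairwise
vertex-disjoint arcs, then performing all rotations in $A$ gives a perfect
matching with error $D(\pi)+\Delta(A)$.

\begin{proposition}
  \label{prop:sum}
  For every $\pi\in S_n$, we have $\frac1n\sum_{i,j}\Delta(i,j)=-2D(\pi)$.
\end{proposition}
\begin{proof}
  Sum the definition of $\Delta(i,j)$ over all $n^2$ ordered pairs. Each of the
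  first two terms gives $\sum_{i,j}a_{ij}$, and each of the last two gives
  $-n\sum_i a_{i\pi(i)}$.
\end{proof}

\section{Two lemmas on selecting rotations}

The first lemma is a form of the Beck--Fiala theorem~\cite{BF81}; see
also~\cite{BG81}. We include its short proof.

\begin{lemma}
  \label{lemma:round}
  Let $s>0$, and let a finite set $O$ be partitioned into blocks. For $o\in O$,
  let $b_o$ be a vector with $\norm{b_o}_1\leq s$, and let $x_o\geq0$ be numbers
  summing to $1$ on every block. Then there is a set $A\subseteq O$ with exactly
  one element in every block such that
  \[ \norm[\Big]{\sum_{o\in A}b_o-\sum_{o\in O}x_ob_o}_\infty<2s. \]
\end{lemma}
\begin{proof}
  We change $x$ step by step until it is integral. Call $o$ \emph{live} if
  $0<x_o<1$, and call a coordinate $i$ \emph{active} if the sum of
  $\abs{b_o(i)}$ over the live elements exceeds $2s$.

  Suppose that there are $N>0$ live elements. Then fewer than $N/2$ coordinates
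  are active. A block containing a live element contains at least two, so there
  are at most $N/2$ such blocks. Preserving the block sums and the active
  coordinates of $\sum_o x_ob_o$ thus imposes fewer than $N$ homogeneous linear
  equations on a change of the live variables. Move along a nonzero solution
  until some live variable reaches $0$ or $1$, and repeat. In the end, $x$ is the
  indicator of a set $A$ with one element in every block.

  A coordinate of $\sum_o x_ob_o$ still has its initial value at the first moment
  when it is inactive. From then on, only the variables live at that moment
  change, each by less than $1$ overall. So the coordinate changes by less than
  $2s$.
\end{proof}

\begin{lemma}
  \label{lemma:disjoint}
  For every $\pi\in S_n$, there is a set $A$ of pairwise vertex-disjoint arcs with
  \[ \norm*{\Delta(A)+\tfrac19D(\pi)}_\infty\leq\frac{44}{3}. \]
\end{lemma}
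\begin{proof}
  First we select a set of arcs with bounded degrees. Apply
  Lemma~\ref{lemma:round} to $O=[n]\times[n]$, with the blocks $\{i\}\times[n]$,
  the values $x_{(i,j)}=1/n$ and the vectors
  \[ b_{(i,j)}=\bigl(\Delta(i,j),\,8\mathbf{e}_j\bigr)\in\reals^m\times\reals^n. \]
  We may take $s=12$. Let $A_1$ be the resulting set. By
  Proposition~\ref{prop:sum}, the first $m$ coordinates give
  \begin{equation}
    \label{eq:first}
    \norm{\Delta(A_1)+2D(\pi)}_\infty<24.
  \end{equation}
  Every vertex has out-degree $1$ in $A_1$. If a vertex has in-degree $k$, then
  the last $n$ coordinates give $\abs{8k-8}<24$, so $k\leq3$. We delete all loops
  from $A_1$, which does not change $\Delta(A_1)$.

  Next, suppose that a set $B$ of arcs is partitioned into groups of size at most
  $t$. Pad every group to size $t$ with dummy elements whose vector is zero, and
  apply Lemma~\ref{lemma:round} with the vectors $\Delta(i,j)$, with $s=4$, and
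  with all values equal to $1/t$. We get a set $B'\subseteq B$ with at most one
  arc from each group, such that
  \begin{equation}
    \label{eq:thin}
    \norm{\Delta(B')-\Delta(B)/t}_\infty<8.
  \end{equation}
  We do this three times.
  \begin{enumerate}
  \item Group the arcs of $A_1$ by their heads and take $t=3$. In the resulting
    set $A_2$, all in-degrees and out-degrees are at most $1$. So $A_2$ is a
    vertex-disjoint union of directed paths and cycles, possibly including cycles
    of length two.
  \item Cut every component of $A_2$ with at least two arcs into groups of two or
    three consecutive arcs. An isolated arc forms its own group. An arc shares a
    vertex only with its predecessor and its successor, so it meets at most one
    arc outside its group. Taking $t=3$, we get a set $A_3$ in which every arc
    meets at most one other arc.
  \item The components of $A_3$ have at most two arcs each. Use them as groups and
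    take $t=2$. The arcs of the resulting set $A$ are pairwise vertex-disjoint.
  \end{enumerate}
  By \eqref{eq:first} and \eqref{eq:thin},
  \[
    \norm*{\Delta(A)+\tfrac{2}{18}D(\pi)}_\infty
    \leq\frac{24}{18}+\frac86+\frac82+8=\frac{44}{3}. \qedhere
  \]
\end{proof}

\section{A theorem on fair perfect matchings}

\begin{thm}
  \label{thm:matching}
  Let $a_{ij}\in\reals^m$ satisfy $\norm{a_{ij}}_1\leq1$ for all $i,j\in[n]$.
  Then there is a permutation $\pi\in S_n$ with
  \[
    \norm[\Big]{\sum_{i=1}^n a_{i\pi(i)}-\frac1n\sum_{i,j=1}^n a_{ij}}_\infty
    \leq132.
  \]
\end{thm}
\begin{proof}
  Choose $\pi$ so that $\norm{D(\pi)}_\infty$ is minimum, and perform the
  rotations given by Lemma~\ref{lemma:disjoint}. The new matching has error
  $D(\pi)+\Delta(A)$. By minimality,
  \[
    \norm{D(\pi)}_\infty\leq\norm{D(\pi)+\Delta(A)}_\infty
    \leq\frac89\norm{D(\pi)}_\infty+\frac{44}{3},
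  \]
  and therefore $\norm{D(\pi)}_\infty\leq132$.
\end{proof}

\section{Conclusion}

Taking unit vectors for the $a_{ij}$ gives Corollary~\ref{cor:array}. The next
chapter needs the theorem for general vectors, because there the $a_{ij}$ are
conditional expectations.

\chapter{Fair Copies of Bounded Degree Graphs}
\label{ch:graphs}

\section{Introduction}

To embed a graph $T$, we split it into independent sets and place one set at a
time. Each step is a matching problem. A reduction to bipartite matchings is also
the route taken in~\cite{HST26}.

\begin{proposition}
  \label{prop:classes}
  Let $T$ be an $r$-graph of maximum degree at most $d$ whose vertex set is
  partitioned into nonempty independent sets $I_1,\dotsc,I_q$. Let
  $U_1,\dotsc,U_q$ be disjoint sets with $\abs{U_j}=\abs{I_j}$, and let every
  $r$-subset $e$ of their union have a weight $w(e)$ with $\norm{w(e)}_1\leq1$.
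  For a bijection $\sigma$ that maps each $I_j$ to $U_j$, put
  $W(\sigma)=\sum_{e\in E(T)}w(\sigma(e))$, and let $\overline W$ be the average
  of $W$ over all such bijections. Then one of them satisfies
  \[ \norm{W(\sigma)-\overline W}_\infty\leq132qd. \]
\end{proposition}
\begin{proof}
  Let the bijections $\sigma_j\colon I_j\to U_j$ be independent and uniformly
  random. We fix them in order. Suppose that $\sigma_1,\dotsc,\sigma_{j-1}$ have
  been fixed. No edge meets $I_j$ twice, so
  \[
    \expect[W\mid\sigma_1,\dotsc,\sigma_j]=z+\sum_{u\in I_j}a_{u\sigma_j(u)}.
  \]
  Here $z$ is the expected weight of the edges missing $I_j$, which does not
  depend on $\sigma_j$, and $a_{ux}$ is the expected weight of the edges
  containing $u$ when $u$ is mapped to $x$. In particular, $\norm{a_{ux}}_1\leq d$.

  The average of this expression over $\sigma_j$ is
  $\expect[W\mid\sigma_1,\dotsc,\sigma_{j-1}]$. By Theorem~\ref{thm:matching},
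  scaled by $d$, we can fix $\sigma_j$ so that every coordinate of the
  conditional expectation changes by at most $132d$. After $q$ steps, we have
  passed from $\overline W$ to $W(\sigma)$.
\end{proof}

This already settles the bipartite version of the conjecture.

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
  Add isolated vertices until both sides $I_1,I_2$ of $T$ have size $n$. Let
  $U_1,U_2$ be the sides of $K_{n,n}$, and let $w$ encode the coloring, with
  weight zero on pairs inside a side. The $i$-th coordinate of $\overline W$ is
  $\abs{E(T)}\abs{E_i}/n^2$, so Proposition~\ref{prop:classes} with $q=2$ gives a
  $264d$-fair copy.
\end{proof}

In $K_n$, we must also choose the sets $U_j$, and $\overline W$ depends on this
choice. We will see that a random choice works if all the sets $I_j$ have almost
the same average degree in $T$.

\section{Two lemmas on vertex partitions}

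\subsection{Partitioning the graph}

We find the sets $I_j$ by repeated bisection. Each bisection comes from the next
proposition, whose proof adapts the standard argument for recoloring degenerate
graphs one vertex at a time (see~\cite{DFFV06}).

\begin{proposition}
  \label{prop:bisect}
  Let $V=\{v_1,\dotsc,v_N\}$ and $f\colon V\to[-d,d]$. Suppose that for every
  $i$, each assignment of signs $\pm1$ to $v_1,\dotsc,v_{i-1}$ determines a
  nonempty set of \emph{permitted} signs for $v_i$, in such a way that
  \begin{enumerate}
  \item[(P1)] negating all earlier signs negates the permitted signs, and
  \item[(P2)] two assignments that differ at one vertex permit a common sign.
  \end{enumerate}
  Then there is an assignment $\sigma\colon V\to\{\pm1\}$ in which every sign is
  permitted and $\abs{\sum_v\sigma(v)f(v)}\leq d$.
\end{proposition}
\begin{proof}
  Call an assignment on $v_1,\dotsc,v_i$ \emph{valid} if all its signs are
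  permitted. Valid assignments exist, as we can choose the signs in order. We
  claim that any two are joined by a walk through valid assignments that changes
  one sign at a time. This is trivial for $i=0$. For $i>0$, take such a walk
  between their restrictions to $v_1,\dotsc,v_{i-1}$. Before each of its steps,
  use (P2) to give $v_i$ a sign that is permitted both before and after the step.
  At the end, give $v_i$ its required sign. This proves the claim.

  By (P1), there is thus a walk from a valid assignment on $V$ to its negative.
  Along this walk, $\sum_v\sigma(v)f(v)$ moves to the negative of its initial
  value in steps of size at most $2d$. So at some point it lies in $[-d,d]$.
\end{proof}

\begin{lemma}
  \label{lemma:partition}
  Let $G$ be a $\kappa$-degenerate graph, and let $f\colon V(G)\to[-d,d]$ satisfy
  $f(V(G))=0$. Then $V(G)$ can be partitioned into at most $12\kappa$ independent
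  sets $I$, each with $\abs{f(I)}\leq3d/2$.
\end{lemma}
\begin{proof}
  Fix an order in which every vertex has at most $\kappa$ earlier neighbors, and
  choose an integer $\ell$ with $\kappa\leq2^\ell<2\kappa$. Call a set $V$
  \emph{balanced} if $\abs{f(V)}\leq d$. If Proposition~\ref{prop:bisect} splits
  a balanced set into sign classes $V_+$ and $V_-$, then both are balanced,
  because the sum and the difference of $f(V_+)$ and $f(V_-)$ lie in $[-d,d]$. We
  refine the trivial partition in three steps. Neighbors are always counted
  inside the part being split.

  \emph{Step 1.} Let $V$ be a balanced set in which every vertex has at most $2k$
  earlier neighbors. Permit a sign for $v$ if at most $k$ earlier neighbors of
  $v$ have that sign. Some sign is always permitted, and (P1) holds. If one
  earlier neighbor changes its sign, then some sign occurs at most $k-1$ times
  among the others, and this sign is permitted before and after the change. So
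  (P2) holds too. Hence $V$ splits into two balanced sets in which every vertex
  has at most $k$ earlier neighbors. After $\ell$ rounds, we have $2^\ell$
  balanced parts in which every vertex has at most one earlier neighbor, its
  \emph{parent}.

  \emph{Step 2.} In each of these parts, forbid a sign for $v$ exactly if $v$ has
  a parent and a grandparent and both have that sign. At most one sign is
  forbidden, and (P1) holds. Two assignments that forbid different signs differ
  at two vertices or more, so (P2) holds. We obtain $2^{\ell+1}$ balanced parts,
  none of which contains a vertex together with its parent and grandparent. Each
  therefore induces a disjoint union of stars, where an isolated vertex counts as
  a star without leaves.

  \emph{Step 3.} Let $V$ be one of these parts. Label all centers $+1$ and all
  leaves $-1$. Now treat the stars one after another: relabel the center $0$,
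  relabel the leaves $+1$ one by one, and then relabel the center $-1$. At all
  times, the three label classes $V_+,V_-,V_0$ are independent and
  $\abs{V_0}\leq1$. The quantity $f(V_+)-f(V_-)$ moves to the negative of its
  initial value in steps of size at most $2d$, so we can stop when it lies in
  $[-d,d]$. At that time $\abs{f(V_0)}\leq d$ and $\abs{f(V_+)+f(V_-)}\leq2d$,
  and hence $\abs{f(V_\pm)}\leq3d/2$.

  In total, we have at most $3\cdot2^{\ell+1}<12\kappa$ independent sets.
\end{proof}

\subsection{Partitioning the host}

Let $T$ be an $r$-graph on the vertex set $[n]$, where $n\geq r$, with maximum
degree at most $d$ and average degree $\bar d$. Put $f(u)=\deg_T(u)-\bar d$. Let
every $e\in\binom{[n]}{r}$ have a weight $w(e)$ with $\norm{w(e)}_1\leq1$, and
write
\[
  \theta=\abs{E(T)}\Big/\binom nr
  \qquad\text{and}\qquad
  \mu=\theta\sum_{e\in\binom{[n]}{r}}w(e).
\]

\begin{lemma}
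  \label{lemma:host}
  Let $I_1,\dotsc,I_q$ be a partition of $[n]$ into nonempty independent sets of
  $T$ with $\abs{f(I_j)}\leq3d/2$. Then there is a partition $U_1,\dotsc,U_q$ of
  $[n]$ with $\abs{U_j}=\abs{I_j}$ for which the average $\overline W$ of
  Proposition~\ref{prop:classes} satisfies
  \[ \norm{\overline W-\mu}_2^2\leq3^rqd^2. \]
\end{lemma}
\begin{proof}
  Write $n_j=\abs{I_j}$. For $e\in\binom{[n]}{r}$, let $\rho_e$ be the probability
  that $e$ is an edge after the vertices of $T$ are permuted uniformly at random
  within each $I_j$. The numbers $\rho_e$ have mean $\theta$. Take $\pi\in S_n$
  uniformly at random and put $U_j=\pi(I_j)$. Then
  \[ \overline W-\mu=\sum_{e\in\binom{[n]}{r}}(\rho_e-\theta)\,w(\pi(e)). \]

  By symmetry, $\expect\langle w(\pi(e)),w(\pi(e'))\rangle=\varphi(\abs{e\cap e'})$
  for some function $\varphi\colon\{0,\dotsc,r\}\to[-1,1]$, which we set to zero
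  on intersection sizes that do not occur. Binomial inversion gives
  \[
    \varphi(i)=\sum_{t=0}^r\gamma_t\binom it,
    \qquad\text{where}\qquad
    \gamma_t=\sum_{i=0}^t(-1)^{t-i}\binom ti\varphi(i).
  \]
  Thus $\abs{\gamma_t}\leq2^t$. Since $\binom{\abs{e\cap e'}}{t}$ counts the
  $t$-sets contained in both $e$ and $e'$, expanding the square yields
  \begin{equation}
    \label{eq:variance}
    \expect\norm{\overline W-\mu}_2^2=\sum_{t=0}^r\gamma_tR_t,
    \qquad\text{where}\qquad
    R_t=\sum_{\abs S=t}\Bigl(\sum_{e\supseteq S}(\rho_e-\theta)\Bigr)^2.
  \end{equation}

  We have $R_0=0$. For $S=\{u\}$ with $u\in I_j$, the inner sum is $f(I_j)/n_j$,
  so
  \[ R_1=\sum_{j=1}^q\frac{f(I_j)^2}{n_j}\leq\frac94qd^2. \]

  Now let $t\geq2$, and put $h_S=\sum_{e\supseteq S}\rho_e$. The inner sum in
  $R_t$ is $h_S$ minus the mean of $h$ over all $t$-sets, so
  $R_t\leq\sum_{\abs S=t}h_S^2$. If $S$ meets some $I_j$ twice, then $h_S=0$.
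  Otherwise, let $J$ be the set of the $t$ indices $j$ for which $S$ meets $I_j$,
  and let $e_J$ be the number of edges of $T$ that meet $I_j$ for every $j\in J$.
  There are $\prod_{j\in J}n_j$ sets $S$ with this index set, and each has
  $h_S=e_J/\prod_{j\in J}n_j$. Using $e_J\leq dn_{\max J}$ and
  $\min J\neq\max J$, we get
  \[
    R_t\leq\sum_{\abs J=t}\frac{e_J^2}{\prod_{j\in J}n_j}
    \leq d\sum_{\abs J=t}\frac{e_J}{n_{\min J}}
    \leq qd^2\binom{r-1}{t-1}.
  \]
  For the last step, note that at most $dn_j$ edges meet $I_j$, and that each of
  them is counted in $e_J$ for $\binom{r-1}{t-1}$ sets $J$ containing $j$.

  Substituting into \eqref{eq:variance}, we obtain
  \[
    \expect\norm{\overline W-\mu}_2^2
    \leq qd^2\left(\frac92+\sum_{t=2}^r2^t\binom{r-1}{t-1}\right)
    =qd^2\left(\frac52+2\cdot3^{r-1}\right)\leq3^rqd^2.
  \]
  Some choice of $\pi$ does at least as well as the expectation.
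\end{proof}

\section{A theorem on fair copies}

\begin{thm}
  \label{thm:general}
  Let $n\geq r\geq2$, and let $T$ be an $r$-graph on $[n]$ with maximum degree at
  most $d$ and a $\kappa$-degenerate shadow. Let
  $w\colon\binom{[n]}{r}\to\reals^m$ satisfy $\norm{w(e)}_1\leq1$ for all $e$.
  Then there is a permutation $\sigma\in S_n$ with
  \[
    \norm[\Big]{\sum_{e\in E(T)}w(\sigma(e))
      -\frac{\abs{E(T)}}{\binom nr}\sum_{e\in\binom{[n]}{r}}w(e)}_\infty
    \leq\left(1584\kappa+\sqrt{12\cdot3^r\kappa}\right)d.
  \]
\end{thm}
\begin{proof}
  Apply Lemma~\ref{lemma:partition} to the shadow of $T$ and the function
  $f(u)=\deg_T(u)-\bar d$, and discard empty parts. This gives $q\leq12\kappa$
  independent sets to which Lemma~\ref{lemma:host} applies. For the resulting
  sets $U_j$, Proposition~\ref{prop:classes} provides a permutation $\sigma$ with
  \[
    \norm{W(\sigma)-\mu}_\infty
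    \leq\norm{W(\sigma)-\overline W}_\infty+\norm{\overline W-\mu}_2
    \leq132qd+\sqrt{3^rq}\,d. \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Add isolated vertices until $T$ has $n$ vertices, let $w$ encode the coloring,
  and apply Theorem~\ref{thm:general} with $r=2$. The first statement follows
  from $1584\kappa+\sqrt{108\kappa}\leq1600\kappa$. The second follows because a
  graph of maximum degree at most $d$ is $d$-degenerate.
\end{proof}

\section{Conclusion}

The shadow of an $r$-graph of maximum degree $d$ is $(r-1)d$-degenerate. With
fairness defined as for graphs, we therefore also have the hypergraph version of
Alon's conjecture.

\begin{corollary}
  Every edge coloring of the complete $r$-graph on $n$ vertices contains an
  $O_r(d^2)$-fair copy of every $r$-graph with at most $n$ vertices and maximum
  degree at most $d$.
\end{corollary}

\chapter{Colorings without Fair Cliques}
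\label{ch:lower}

\section{Introduction}

To prove Theorem~\ref{thm:lower}, we let $T$ be a clique on half of the vertices,
and use two kinds of colors. The first kind forces a fair clique to be spread
over certain vertex classes more evenly than a random set would be. The second
kind counts the pairs of vertices that lie in a common class. A set that is
spread so evenly has too few such pairs.

The classes come from a Reed--Solomon code, and the double counting is the one
familiar from the Plotkin and Johnson bounds in coding theory.

\section{A superlinear lower bound}

\begin{proposition}
  \label{prop:lower}
  Let $p$ be a sufficiently large prime, and let $N=p^5$. There is an edge
  coloring of $K_{2N}$ in which no copy of $K_N$ is $(p^6/60)$-fair.
\end{proposition}
\begin{proof}
  Split the vertices into sets $X$ and $Y$ of size $N$. Identify $X$ with the set
  of polynomials of degree at most $4$ over $\field_p$, and partition $Y$ into
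  sets $Y_t$ of size $p^4$, for $t\in\field_p$. Color the edges as follows.
  \begin{itemize}
  \item An edge $\{x,x'\}$ inside $X$ gets the color
    $\alpha(x,x')=\abs{\{t:x(t)=x'(t)\}}$, which lies in $\{0,1,2,3,4\}$.
  \item An edge $\{x,y\}$ with $x\in X$ and $y\in Y_t$ gets the color $(t,x(t))$.
    Each color $(t,a)\in\field_p^2$ is used on exactly $p^8$ edges.
  \item All edges inside $Y$ get one further color.
  \end{itemize}

  For a set $S\subseteq X$ of size $s$, let $s_{t,a}=\abs{\{x\in S:x(t)=a\}}$, and
  define
  \[
    Q(S)=\sum_{t,a}\Bigl(s_{t,a}-\frac sp\Bigr)^2
    \qquad\text{and}\qquad
    Z(S)=\sum_{\{x,x'\}\in\binom S2}\bigl(1-\alpha(x,x')\bigr).
  \]
  Since $\sum_{t,a}s_{t,a}=ps$ and $\sum_{t,a}s_{t,a}^2=s^2+Q(S)$, we have
  \begin{equation}
    \label{eq:pairs}
    Z(S)=\binom s2-\sum_{t,a}\binom{s_{t,a}}{2}=\frac{(p-1)s-Q(S)}{2}.
  \end{equation}
  In particular, $Z(X)=(p-1)N/2$.

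  Put $k=p^6/60$, and suppose that $C$ is the vertex set of a $k$-fair copy of
  $K_N$. This copy contains the fraction
  $\theta=\binom N2/\binom{2N}{2}=1/4-o(1)$ of all edges, where $o(1)$ refers to
  $p\to\infty$. Let $S=C\cap X$ and $y_t=\abs{C\cap Y_t}$. Fairness for the five
  colors inside $X$ gives $\binom s2\geq\theta\binom N2-5k$, and so
  $s\geq(1/2-o(1))N$. As $\sum_{i=0}^4\abs{1-i}=7$, it also gives
  \begin{equation}
    \label{eq:upper}
    Z(S)\leq\theta Z(X)+7k\leq\Bigl(\frac18+\frac7{60}\Bigr)p^6
    =\Bigl(\frac14-\frac1{120}\Bigr)p^6.
  \end{equation}

  Fairness for the color $(t,a)$ says that
  \[ \abs{y_ts_{t,a}-\theta p^8}\leq k. \]
  Summing over $a$ and using $s\leq p^5$, we get
  $y_t\geq(\theta p^9-pk)/p^5\geq p^4/5$. For fixed $t$, all the numbers
  $s_{t,a}$ are therefore within $5k/p^4=p^2/12$ of the same value
  $\theta p^8/y_t$. Their mean $s/p$ minimizes the sum of squared distances, so
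  \[ Q(S)\leq p^2\cdot\Bigl(\frac{p^2}{12}\Bigr)^2=\frac{p^6}{144}. \]
  Now \eqref{eq:pairs} gives
  \[ Z(S)\geq\Bigl(\frac14-\frac1{288}-o(1)\Bigr)p^6, \]
  which contradicts \eqref{eq:upper} for large $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  For large $d$, Bertrand's postulate gives a prime $p$ with
  $d^{1/5}/2\leq p\leq d^{1/5}$. The clique $K_{p^5}$ has maximum degree less than
  $d$, so Proposition~\ref{prop:lower} shows that
  $c(d)\geq p^6/60\geq d^{6/5}/3840$.
\end{proof}

\chapter{Conclusion}

We have proved Alon's conjecture in both its complete and its bipartite form. In
the bipartite form, the best possible error is $\Theta(d)$. In the complete form,
we have shown that for large $d$,
\[ \frac{d^{6/5}}{3840}\leq c(d)\leq1600d^2, \]
and that the error is $\Theta(d)$ for graphs of bounded degeneracy.

Two quantitative questions remain. The first is the order of $c(d)$. Our upper
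bound pays $O(d)$ for each of $O(d)$ independent sets and uses no cancellation
between them, so there may be room to improve it. The second is the best constant
in Corollary~\ref{cor:array}. A Latin square without a transversal shows that it
is at least $1$, and we expect it to be much smaller than $132$.

\backmatter

\begin{thebibliography}{DFFV06}

\bibitem[AAB+17]{AAB17}
R.~Aharoni, N.~Alon, E.~Berger, M.~Chudnovsky, D.~Kotlar, M.~Loebl, and R.~Ziv.
Fair representation by independent sets.
In \emph{A Journey Through Discrete Mathematics}, pages 31--58. Springer, 2017.

\bibitem[Alo20]{Alo20}
N.~Alon.
Problems and results in extremal combinatorics IV.
arXiv preprint, 2020.

\bibitem[BF81]{BF81}
J.~Beck and T.~Fiala.
``Integer-making'' theorems.
\emph{Discrete Applied Mathematics}, 3:1--8, 1981.

\bibitem[BG81]{BG81}
I.~B\'ar\'any and V.~S. Grinberg.
On some combinatorial questions in finite-dimensional spaces.
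\emph{Linear Algebra and its Applications}, 41:1--9, 1981.

\bibitem[CCH+24]{CCH24}
D.~Chakraborti, M.~Christoph, Z.~Hunter, R.~Montgomery, and T.~Petrov.
Almost-full transversals in equi-$n$-squares.
arXiv:2412.07733, 2024.

\bibitem[DFFV06]{DFFV06}
M.~Dyer, A.~Flaxman, A.~Frieze, and E.~Vigoda.
Randomly coloring sparse random graphs with fewer colors than the maximum degree.
\emph{Random Structures \& Algorithms}, 29:450--465, 2006.

\bibitem[GM10]{GM10}
A.~Gy\'arf\'as and M.~Mhalla.
Rainbow and orthogonal paths in factorizations of $K_n$.
\emph{Journal of Combinatorial Designs}, 18:167--176, 2010.

\bibitem[Hol24]{Hol24}
L.~Hollom.
A uniform bound on almost colour-balanced perfect matchings in colour-balanced
cliques.
arXiv preprint, 2024.

\bibitem[HST26]{HST26}
E.~Hogan, A.~Scott, and D.~Tsarev.
Colour-balanced subgraphs.
arXiv preprint, 2026.

\bibitem[Mou11]{Mou11}
F.~Mousset.
\emph{Rainbow Cycles and Paths}.
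Bachelor thesis, ETH Z\"urich, 2011. Posted on arXiv in July 2012.

\bibitem[P\'os76]{Pos76}
L.~P\'osa.
Hamiltonian circuits in random graphs.
\emph{Discrete Mathematics}, 14:359--364, 1976.

\bibitem[PR22]{PR22}
J.~Pardey and D.~Rautenbach.
Almost color-balanced perfect matchings in color-balanced complete graphs.
\emph{Discrete Mathematics}, 345, 2022.

\bibitem[PS19]{PS19}
A.~Pokrovskiy and B.~Sudakov.
A counterexample to Stein's equi-$n$-square conjecture.
\emph{Proceedings of the American Mathematical Society}, 147:2281--2287, 2019.

\bibitem[Ste75]{Ste75}
S.~K. Stein.
Transversals of Latin squares and their generalizations.
\emph{Pacific Journal of Mathematics}, 59:567--575, 1975.

\end{thebibliography}

\end{document}
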